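\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}
\title[Consecutive ratios in the Blume--Emery--Griffiths model]
{Rates of convergence in the Blume--Emery--Griffiths model from ratios of
consecutive probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eichelsbacher and Martschink used Stein's method to bound the Kolmogorov
distance between the rescaled total spin of the mean-field
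Blume--Emery--Griffiths model and its normal or non-normal approximations,
in 42 cases. We give one elementary proof for all of them. Symmetry and
log-concavity determine the ratio of two consecutive point probabilities up to
a small error, and Taylor's theorem and a Riemann sum do the rest. Two of the
original statements at the tricritical point are false on part of their
parameter range. We determine this part exactly and prove the stated rates on
its complement.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Blume--Emery--Griffiths model}

The mean-field Blume--Emery--Griffiths model \cite{BEG} is one of the simplest
spin systems with a tricritical point. For $\beta>0$ and $K>0$, it gives
$\omega\in\{-1,0,1\}^n$ a probability proportional to
\[
\exp\Bigl(-\beta\sum_{i=1}^n\omega_i^2+\frac{\beta K}{n}S_n^2\Bigr),
\qquad S_n=\sum_{i=1}^n\omega_i .
\]
Put $\beta_c=\log4$ and, for every $\beta>0$,
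$K_c(\beta)=(e^\beta+2)/(4\beta)$. The phase diagram was determined by Ellis,
Otto and Touchette \cite{EOT}. We are concerned with the single-phase region,
the second-order curve and the tricritical point:
\begin{gather*}
\sA=\{\beta\le\beta_c,\ K<K_c(\beta)\},\qquad
\sB=\{\beta<\beta_c,\ K=K_c(\beta)\},\\
\sC=\{(\beta_c,K_c(\beta_c))\}.
\end{gather*}

Costeniuc, Ellis and Otto \cite{CEO} found 18 scaling limits for $S_n$ along
sequences $(\beta_n,K_n)$ that approach these sets. Eichelsbacher and
Martschink supplied rates of convergence in Theorems 2.1, 2.3, 2.4 and 2.7 of
\cite{EM}. Their proof uses Stein's method for exchangeable pairs, in the
non-normal form developed in \cite{EL} (see also \cite{CS}). It needs bounds
on solutions of Stein equations, covariance estimates for squared spins, and
moment bounds from the Hubbard--Stratonovich transform. The Stein bounds are
a separate task when the target has two modes; see \cite{E26}.

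Other routes are known for spins $\pm1$. M\'eliot and Nikeghbali \cite{MN} use
mod-Gaussian convergence. Barhoumi-Andr\'eani, Butzek and Eichelsbacher
\cite{BBE} combine a de Finetti mixture with the Berry--Esseen theorem. Closest
to our approach, Can and R\"ollin \cite{CR} estimate ratios of consecutive
probabilities by Stirling's formula, and then apply Laplace's and Stein's
methods to get Wasserstein bounds.

We also start from consecutive ratios, but simply multiply them together. The
one input is Lemma \ref{ratio}. It is modelled on the ratio bounds that Pitman
\cite{Pi} derives, for polynomials with only real zeros, from Darroch's rule
for the mode \cite{Da}. Our polynomial has non-real zeros when $\beta<\log2$,
and we prove the lemma directly. No limit theorem, Stein equation, integral
transform or result of \cite{EM} is used.

\subsection{The function $G$ and its Taylor coefficients}

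Let $J=2\beta K$. As in \cite{EOT,CEO}, define
\[
\Lambda(t)=\log\frac{e^\beta+2\cosh t}{e^\beta+2},\qquad
G(m)=\frac{Jm^2}{2}-\Lambda(Jm).
\]
The function $\Lambda$ is the cumulant generating function of a spin with
weights $e^{-\beta},1,e^{-\beta}$. It is even, $\Lambda''>0$, and $\Lambda'$
increases from $-1$ to $1$. With $v=2/(e^\beta+2)$, its derivatives at $0$ of
orders $2,4,6,8$ are
\begin{equation}\label{cum}
v,\quad v-3v^2,\quad v-15v^2+30v^3,\quad v-63v^2+420v^3-630v^4 .
\end{equation}
Hence the coefficients $\alpha_j=G^{(2j)}(0)/(2j)!$ satisfy
\begin{equation}\label{alpha}
\alpha_1=\beta K\Bigl(1-\frac{K}{K_c(\beta)}\Bigr),\qquad
\alpha_2=\frac{J^4(4-e^\beta)}{12(e^\beta+2)^2},\qquad
\alpha_3=\frac9{40}\ \text{ on }\sC .
\end{equation}
Moreover
\begin{equation}\label{pos}
G(m)>0\quad\text{for }m\neq0,\ (\beta,K)\in\sA\cup\sB\cup\sC .
\end{equation}
Indeed, on these sets $2J\le e^\beta+2\le6$, and with $t=Jm>0$,
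\[
(e^\beta+2\cosh t)\,G'(m)=(e^\beta+2-2J)\,t
+2\sum_{j\ge1}\frac{2j+1-J}{(2j+1)!}\,t^{2j+1}>0 .
\]

Section 2 states the results and matches them with \cite{EM}. Section 3
contains the ratio estimates, and Section 4.1 deduces the rates. The rest of
Section 4 treats one boundary case, the parameters for which the rates fail,
and a sharper bound.

\section{Limit theorems and rates of convergence}

\subsection{One bound for the three regions}

We consider the parameter sequences of \cite{CEO,EM}. Let $b,k\ne0$ and
$\Delta_1,\Delta_2\in(0,\infty]$. The convention $n^{-\infty}=0$ includes fixed
parameters.
\begin{itemize}
\item[(A)] $(\beta_n,K_n)$ converges to a point of $\sA$. Put $r=1$ and
$\delta_1=0$.
\item[(B)] $\beta_n\to\beta\in(0,\beta_c)$ and
$K_n=K_c(\beta_n)-kn^{-\Delta_2}$. Put $r=2$ and
$(\delta_1,\delta_2)=(\Delta_2,0)$.
\item[(C)] $e^{\beta_n}=4-bn^{-\Delta_1}$ and
$K_n=K_c(\beta_n)-kn^{-\Delta_2}$. Put $r=3$ and
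$(\delta_1,\delta_2,\delta_3)=(\Delta_2,\Delta_1,0)$.
\end{itemize}
A subscript $n$ means evaluation at $(\beta_n,K_n)$. By \eqref{alpha},
\[
\alpha_{j,n}=(\ell_j+o(1))\,n^{-\delta_j}\quad(1\le j\le r),\qquad \ell_r>0 .
\]
In (B) we have $\ell_1=\beta k$, and in (C) we have
$(\ell_1,\ell_2,\ell_3)=(\beta_ck,\,3b/16,\,9/40)$.

Put $e_j=2j\gamma+\delta_j-1$, where $\gamma\in[1/6,1/2]$ is determined by
$\min_{j\le r}e_j=0$. This is the condition $v=0$, or $w=0$, of \cite{EM}. Let
\[
W=\frac{S_n}{n^{1-\gamma}},\qquad D=\{j\le r:e_j=0\},\qquad d=\max D .
\]
The coefficient of $x^{2j}$ in $H_n(x)=nG_n(n^{-\gamma}x)$ is
\[
g_{j,n}=n^{1-2j\gamma}\alpha_{j,n}=(\ell_j+o(1))\,n^{-e_j}.
\]
We keep the terms that do not vanish in the limit, and set
\[
Q_n(x)=\sum_{j\in D}g_{j,n}x^{2j},\qquad M_n=\E\bigl[WQ_n'(W)\bigr].
\]
Let $Z_n$ have density proportional to $\exp(-Q_n/M_n)$, whenever this function
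is integrable. These are exactly the targets of \cite{EM}. For $D=\{j\}$ the
density is proportional to $\exp(-x^{2j}/(2j\,\E W^{2j}))$. In the mixed cases
the target is specified there through a drift $\psi$, which equals $-Q_n'/J_n$.

Call the parameters \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(I)] $\ell_d>0$.
\item[(II)] In (C) with $d=1$ and $b<0$, one of the following is true:
\begin{itemize}
\item[(a)] $\Delta_2<2\Delta_1$;
\item[(b)] $\Delta_2=2\Delta_1$ and $5b^2<128\beta_ck$;
\item[(c)] $\Delta_2=2\Delta_1<1/2$ and $5b^2=128\beta_ck$.
\end{itemize}
\end{itemize}
Write $\dK(X,Y)=\sup_z|P(X\le z)-P(Y\le z)|$.

\begin{theorem}\label{main}
For admissible parameters, $Z_n$ is defined for all large $n$, and there is a
constant $C$, independent of $n$, such that
\[
\dK(W,Z_n)\le C\eps_n,\qquad
\eps_n=n^{-\gamma}+\sum_{j\le r,\ j\notin D}n^{-e_j}.
\]
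\end{theorem}

\subsection{The forty-two rates}

The table lists $\eps_n$ for each statement of \cite{EM}. The subcases
distinguished there record which summand is the largest.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|l}
\text{Theorem in \cite{EM}}&&D&\gamma&\eps_n\\ \hline
2.1(1),\ 2.3&\mathrm A&\{1\}&1/2&n^{-1/2}\\
2.1(2)&\mathrm B&\{2\}&1/4&n^{-1/4}\\
2.1(3)&\mathrm C&\{3\}&1/6&n^{-1/6}\\ \hline
2.4(1)&\mathrm B&\{1,2\}&1/4&n^{-1/4}\\
2.4(2)&\mathrm B&\{1\}&(1-\Delta_2)/2&n^{-\gamma}+n^{1-4\gamma}\\
2.4(3)&\mathrm B&\{2\}&1/4&n^{-1/4}+n^{1/2-\Delta_2}\\ \hline
2.7(1)&\mathrm C&\{1,2,3\}&1/6&n^{-1/6}\\
2.7(2),(3)&\mathrm C&\{1\}&(1-\Delta_2)/2
 &n^{-\gamma}+n^{1-4\gamma-\Delta_1}+n^{1-6\gamma}\\
2.7(4)&\mathrm C&\{3\}&1/6&n^{-1/6}+n^{1/3-\Delta_1}+n^{2/3-\Delta_2}\\
2.7(5)&\mathrm C&\{2\}&(1-\Delta_1)/4
 &n^{-\gamma}+n^{1-2\gamma-\Delta_2}+n^{1-6\gamma}\\
2.7(6)&\mathrm C&\{2,3\}&1/6&n^{-1/6}+n^{2/3-\Delta_2}\\
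2.7(7)&\mathrm C&\{1,3\}&1/6&n^{-1/6}+n^{1/3-\Delta_1}\\
2.7(8)&\mathrm C&\{1,2\}&(1-\Delta_1)/4&n^{-\gamma}+n^{1-6\gamma}
\end{array}
\]

Condition (I) says that the limiting density is integrable. It is explicit in
\cite{CEO} and tacit in \cite{EM}. Condition (II) concerns only parts (2) and
(3) of \cite[Theorem 2.7]{EM}, and does not appear there. Neither condition can
be weakened, so Theorem \ref{main} proves the bounds of \cite{EM} for all
parameters for which they are true.

\begin{theorem}\label{sharp}
If the parameters are not admissible, then
$\liminf_{n\to\infty}\dK(W,Z_n)>0$.
\end{theorem}

\begin{remark}
For $\beta>\beta_c$ the first-order transition lies below the curve $K_c(\beta)$,
so a sequence with $k>0$ can still lie in the two-phase region. For example,
take $b=-1$, $k=1$, $\Delta_1=1/10$ and $\Delta_2=2/5$. Then
\cite[Theorem 2.7(2)]{EM} asserts normal approximation at rate $n^{-3/10}$,
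whereas Section 4.3 shows that $|S_n|/n^{19/20}\to\sqrt5/3$ in probability. It
is the moment bound \cite[Lemma 4.6]{EM} that fails. The threshold
$5b^2=128\beta_ck$ occurs, in other coordinates, in the study of the
magnetization by Ellis, Machta and Otto \cite{EMO}.
\end{remark}

\begin{remark}\label{better}
The summand $n^{-\gamma}$ in $\eps_n$ can be replaced by
$n^{-2\gamma}+n^{\gamma-1}$; see Section 4.4. For fixed parameters this gives
$n^{-1/2}$ on $\sB$ and $n^{-1/3}$ on $\sC$. So the rates $n^{-1/4}$ and
$n^{-1/6}$ are not optimal, which answers a question in
\cite[Remark 2.2]{EM}.
\end{remark}

\section{The method of consecutive ratios}

Let $\theta=e^{-\beta}$, and let $a_s$ be the coefficient of $z^s$ in
$(\theta z^{-1}+1+\theta z)^n$. Then
\[
p_s:=P(S_n=s)\ \propto\ a_s\,e^{Js^2/(2n)},\qquad p_{-s}=p_s .
\]
For $0\le s<n$ put $u_s=\log(a_s/a_{s+1})$.

\begin{lemma}\label{ratio}
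For $0\le s<n$,
\[
\frac{s}{n+1}\le\Lambda'(u_s)\le\frac{s+1}{n+1}.
\]
\end{lemma}

\begin{proof}
The sequence $\rho=(\theta,1,\theta)$ is log-concave, and convolution preserves
log-concavity of nonnegative sequences without internal zeros \cite{Ho}. (For
$f'=\rho*f$, the Cauchy--Binet formula writes $f_s'^2-f'_{s-1}f'_{s+1}$ as
\[
\sum_{i<j}(\rho_i\rho_{j-1}-\rho_{i-1}\rho_j)
(f_{s-i}f_{s-j+1}-f_{s-j}f_{s-i+1}),
\]
and all factors are nonnegative.) So for $0\le s\le n$ the numbers
$X=a_{s-1}/a_s$ and $Y=a_{s+1}/a_s$ satisfy $XY\le1$.

Take $n+1$ independent spins with weights $\rho$ and condition their sum to be
$s$. The last spin equals $1,0,-1$ with probabilities proportional to
$\theta a_{s-1},a_s,\theta a_{s+1}$. By symmetry its mean is $s/(n+1)$. Thus
\begin{equation}\label{sym}
\frac{s}{n+1}=\Phi(X,Y):=\frac{X-Y}{e^\beta+X+Y}.
\end{equation}
The function $\Phi$ increases in $X$ and decreases in $Y$, and
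$\Phi(e^t,e^{-t})=\Lambda'(t)$. Hence
$s/(n+1)\le\Phi(1/Y,Y)=\Lambda'(u_s)$ for $s<n$, and
$s/(n+1)\ge\Phi(X,1/X)=\Lambda'(u_{s-1})$ for $s\ge1$.
\end{proof}

Summing the $u_s$ gives a global inequality and a local approximation. Put
$\kappa=1/(J\Lambda''(0))=K_c(\beta)/K$.

\begin{prop}\label{point}
Let $0\le s\le n$ and $m=s/n$. Then
\begin{equation}\label{global}
\log\frac{p_0}{p_s}\ge nG(m)-2J .
\end{equation}
If $m\le1/2$, then, uniformly for $(\beta,K)$ in compact subsets of
$(0,\infty)^2$,
\begin{equation}\label{local}
\log\frac{p_0}{p_s}=\kappa\,nG(m)+O\Bigl(m+m^2\,n\int_0^m|G'(y)|\,dy\Bigr).
\end{equation}
\end{prop}

\begin{proof}
We have
\begin{equation}\label{tele}
\log\frac{p_0}{p_s}=\sum_{j=0}^{s-1}u_j-\frac{nJm^2}2
=n\int_0^m\bigl(u_{\lfloor ny\rfloor}-Jy\bigr)\,dy .
\end{equation}
By Lemma \ref{ratio} all $u_j$ are nonnegative, and at most
$1+(n+1)\Lambda'(y)$ of them lie in $[0,y]$. So for $t\ge0$,
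\[
\sum_{j=0}^{s-1}(t-u_j)\le\int_0^t\#\{j:u_j\le y\}\,dy
\le t+(n+1)\Lambda(t)\le n\Lambda(t)+2t .
\]
Taking $t=Jm$ gives \eqref{global}.

Now let $0\le y<m\le1/2$ and $u=u_{\lfloor ny\rfloor}$. Lemma \ref{ratio} gives
$|\Lambda'(u)-y|\le2/n$. It also gives $0\le\Lambda'(u)\le m$, so $u=O(m)$. By
the mean value theorem, for some $\xi=O(m)$,
\[
J\Lambda''(\xi)(u-Jy)=J\bigl(\Lambda'(u)-\Lambda'(Jy)\bigr)
=G'(y)+J\bigl(\Lambda'(u)-y\bigr).
\]
Since $\Lambda''$ is even and positive,
\begin{equation}\label{mvt}
u-Jy=\bigl(\kappa+O(m^2)\bigr)\bigl(G'(y)+J(\Lambda'(u)-y)\bigr).
\end{equation}
Inserting this in \eqref{tele} proves \eqref{local}.
\end{proof}

\section{Proofs}

From now on $n$ is large, and $c,C$ are positive constants independent of $n$
and of the spatial variables. Bounded ranges of $n$ are absorbed in $C$, since
$\dK\le1$. We write $g_j$ for $g_{j,n}$.

The following two bounds do not require admissibility. Fix $\eta\in(0,1)$.
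Since $\alpha_{r,n}\to\ell_r>0$, Taylor's theorem gives $m_0\in(0,1)$ such that
\begin{equation}\label{near}
H_n(x)\ge\sum_{j<r}g_jx^{2j}+(1-\eta)g_rx^{2r}
\qquad(|x|\le m_0n^\gamma).
\end{equation}
By \eqref{pos} and the uniform convergence of $G_n$ on $[-1,1]$,
\begin{equation}\label{far}
H_n(x)\ge cn\ge cx^2\qquad(m_0n^\gamma\le|x|\le n^\gamma).
\end{equation}

\subsection{The rates of convergence}

\begin{lemma}\label{growth}
For admissible parameters there is $a\in(0,2]$ such that
$H_n(x)\ge c|x|^a-C$ for $|x|\le n^\gamma$.
\end{lemma}

\begin{proof}
Case (II)(c) is treated in Section 4.2. In all other cases we take $a=2$, and
it suffices to bound the right side of \eqref{near}. Its terms with $j\le d$
have convergent coefficients, and the top one has a positive limit by (I).
Their sum is therefore at least $cx^2-C$. The terms with $j>d$ are nonnegative,
except in (C) with $d=1$ and $b<0$. In that case $g_2^2/(4g_1g_3)$ tends to $0$
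under (II)(a), and to $5b^2/(128\beta_ck)<1$ under (II)(b). So it is at most
$(1-\eta)^2$ if $\eta$ is small, and completing the square gives
\[
g_1x^2+g_2x^4+(1-\eta)g_3x^6
\ge\Bigl(g_1-\frac{g_2^2}{4(1-\eta)g_3}\Bigr)x^2\ge\eta g_1x^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h=n^{\gamma-1}\le n^{-\gamma}$ be the lattice spacing of $W$, and let
$q_n=\exp(-\kappa_nQ_n)$. Note that $\kappa_n$ has a positive limit.

\emph{Step 1: pointwise comparison.} Since $1-2r\gamma\le0$, Taylor's theorem
gives, for $|x|\le n^\gamma$,
\[
H_n'(x)=\sum_{j\le r}2jg_jx^{2j-1}+O\bigl(n^{-2\gamma}|x|^{2r+1}\bigr)
=Q_n'(x)+O\bigl(\eps_n(1+|x|^7)\bigr).
\]
In particular $H_n'(x)=O(1+|x|^7)$. Let $x=sh$ with $s\in\Z$, so that
$s/n=n^{-\gamma}x$. For $|x|\le n^\gamma/2$, \eqref{local} becomes
\[
\log\frac{p_0}{p_s}=\kappa_nQ_n(x)+O\bigl(\eps_n(1+x^{10})\bigr).
\]
For all $s\in\Z$, both $p_s/p_0$ and $q_n(x)$ are at most $Ce^{-c|x|^a}$, by
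\eqref{global}, Lemma \ref{growth} and (I). Therefore
\begin{equation}\label{llt}
\Bigl|\frac{p_s}{p_0}-q_n(x)\Bigr|\le C\eps_n(1+x^{10})\,e^{-c|x|^a}
\qquad(s\in\Z).
\end{equation}
For $|x|\le n^\gamma/2$ this follows from
$|e^{y}-e^{y'}|\le|y-y'|\max(e^y,e^{y'})$, and for larger $|x|$ from
$1\le4n^{-2\gamma}x^2$.

\emph{Step 2: summation.} Let $\varphi$ be the constant $1$, the indicator of a
half-line $(-\infty,z]$, or the polynomial $xQ_n'(x)$. The total variation of
$\varphi q_n$ is bounded uniformly in $n$ and $z$. A Riemann sum of mesh $h$
differs from the integral by at most $h$ times the total variation. So
\eqref{llt} gives
\[
h\sum_{s\in\Z}\varphi(sh)\frac{p_s}{p_0}=\int\varphi q_n+O(\eps_n).
\]
We divide by the case $\varphi=1$, noting that $c\le\int q_n\le C$, and get
\begin{equation}\label{test}
\E\varphi(W)=\frac{\int\varphi q_n}{\int q_n}+O(\eps_n).
\end{equation}

\emph{Step 3: the target.} Integration by parts gives
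$\kappa_n\int xQ_n'q_n=\int q_n$. Thus \eqref{test} shows that
$1/M_n=\kappa_n+O(\eps_n)$. So $Z_n$ is defined, and by the mean value theorem
\[
\bigl|e^{-Q_n(x)/M_n}-q_n(x)\bigr|\le C\eps_n(1+x^6)\,e^{-cx^2}.
\]
Hence \eqref{test} also holds with $Z_n$ in place of $W$. Taking indicators
for $\varphi$ proves the theorem.
\end{proof}

\subsection{The boundary case}

Consider (C) with $d=1$, $b<0$, $\Delta_2=2\Delta_1$ and $5b^2=128\beta_ck$.
The discriminant used in Lemma \ref{growth} now vanishes to leading order, and
we need one more term. Put
\[
\lambda=|b|n^{-\Delta_1},\qquad x_n=\frac{n^\gamma\sqrt{15\lambda}}{2J_n}.
\]
Since $d=1$, we have $2\gamma=1-\Delta_2$ and $\Delta_2<2/3$. Hence
$x_n^2\asymp n^{1-3\Delta_1}\to\infty$ and $\lambda x_n^2\asymp n^{1-2\Delta_2}$.

Insert $e^{\beta_n}=4+\lambda$ and $kn^{-\Delta_2}=5\lambda^2/(128\beta_c)$ in
\eqref{cum} and \eqref{alpha}. With $t=J_nm$ and $z=t^2/\lambda$ bounded,
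\begin{align*}
G_n(m)&=\frac{5\lambda^2}{1152}\Bigl(1+\frac{\lambda}{4\beta_c}-\frac\lambda3\Bigr)t^2
-\frac{\lambda}{432}\Bigl(1-\frac\lambda3\Bigr)t^4
+\frac{1+\lambda/4}{3240}\,t^6-\frac{t^8}{36288}+O(\lambda^4t^2)\\
&=\lambda^2t^2\Bigl(\frac{(z-15/4)^2}{3240}+\lambda R(z)+O(\lambda^2)\Bigr).
\end{align*}
Here $R$ is a fixed cubic polynomial, and
\[
R(15/4)=\frac5{1152}\Bigl(\frac1{4\beta_c}-\frac13+\frac23+\frac14
-\frac{75}{224}\Bigr)>0 .
\]
For $m=n^{-\gamma}x$ we have $n\lambda^2t^2=b^2J_n^2x^2$ and
$z=15x^2/(4x_n^2)$. So for any fixed $T$,
\begin{equation}\label{wells}
H_n(x)\asymp x^2\bigl((x^2/x_n^2-1)^2+\lambda\bigr)\qquad(|x|\le Tx_n).
\end{equation}
Since $|g_2|/g_3\asymp x_n^2$, the bounds \eqref{near} and \eqref{far} give
$H_n(x)\ge cx^2$ for $Tx_n\le|x|\le n^\gamma$ if $T$ is large. Altogether,
\begin{equation}\label{wells2}
H_n(x)\ge c\min\bigl\{x^2,\ (|x|-x_n)^2+n^{1-2\Delta_2}\bigr\}
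\qquad(|x|\le n^\gamma).
\end{equation}
Under (II)(c) we have $1-2\Delta_2>0$. As $|x|\le n$, this proves Lemma
\ref{growth} with $a=1-2\Delta_2$, and completes the proof of Theorem
\ref{main}.

\subsection{Parameters that are not admissible}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose first that we are in the case of Section 4.2, with $\Delta_2\ge1/2$.
By \eqref{global} and \eqref{wells2}, $h\sum_sp_s/p_0=O(1)$. If $sh$ is within
distance $1$ of $0$ or of $x_n$, then \eqref{local} and \eqref{wells} give
$\log(p_0/p_s)=O(1)$, because the error term is $O(1+n\lambda^4)=O(1)$. So
$P(|W|\le1)\ge c$ and $P(|W-x_n|\le1)\ge c$. The second bound forces
$\E W^2\to\infty$. Hence $P(|Z_n|\le1)\to0$, and the claim follows.

In the remaining cases we rescale differently. Put
\[
(\tau,L_n)=
\begin{cases}
(\Delta_2/2,\ n^{1-2\Delta_2})&\text{in (B)},\\
((\Delta_2-\Delta_1)/2,\ n^{1+\Delta_1-2\Delta_2})
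 &\text{in (C), if $b>0$ and $\Delta_2>2\Delta_1$},\\
(\min(\Delta_2/4,\Delta_1/2),\ n^{1-6\tau})&\text{otherwise}.
\end{cases}
\]
In the first two lines $d=1$, $k<0$ and $L_n=n^{e_2}$. In the third, $d<3$
implies $\tau<1/6<\gamma$. So $L_n$ is always a positive power of $n$.

The functions $F_n(y)=nG_n(n^{-\tau}y)/L_n$ converge locally uniformly,
together with their derivatives, to a polynomial $F$. In the first two lines
$F=\ell_1y^2+\ell_2y^4$, and in the third
\[
F=\mathbf 1_{\{\Delta_2\le2\Delta_1\}}\ell_1y^2
+\mathbf 1_{\{\Delta_2\ge2\Delta_1\}}\ell_2y^4+\ell_3y^6 .
\]
The leading coefficient of $F$ is positive. Since $d=2$ forces
$\Delta_2>2\Delta_1$ in (C), failure of admissibility means that either the
lowest coefficient of $F$ is negative, or $\ell_2<0$ and
$\ell_2^2>4\ell_1\ell_3$ with all three terms present. So $F$ has a negative
minimum. As $F$ is at most cubic in $y^2$, the minimum is attained at exactly
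two points $\pm y_0$. By \eqref{near} and \eqref{far}, there is a fixed $T$
with $F_n(y)\ge0$ for $T\le|y|\le n^\tau$.

For the integer $s$ nearest to $n^{1-\tau}y_0$, \eqref{local} and
$\kappa_n\to1$ give $\log(p_0/p_s)=L_n(F(y_0)+o(1))$. If instead
$|s|/n^{1-\tau}$ is at least a fixed distance from $y_0$, then \eqref{global}
gives $\log(p_0/p_s)\ge L_n(F(y_0)+c)$. The latter values of $s$ thus have
total probability $O(ne^{-cL_n/2})$. Hence $|S_n|/n^{1-\tau}\to y_0$ in
probability.

On the other hand, the density $f_n$ of $Z_n$ satisfies $|x|f_n(x)\le C$, a
bound that is invariant under rescaling. This is clear if $D$ is a singleton.
Otherwise $D=\{1,2\}$ and $b<0$. Then $\E W^4\to\infty$, so $M_n\to-\infty$,
and a multiple of $Z_n$ has density proportional to $\exp(-y^4+o(1)y^2)$, which
gives the same bound. For every small $\eta>0$, the interval
$n^{\gamma-\tau}y_0\,[1-\eta,1+\eta]$ therefore has probability at most $C\eta$
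for $Z_n$, while its probability for $W$ tends to $1/2$. Thus
$\liminf\dK(W,Z_n)\ge1/4$.
\end{proof}

\subsection{The sharper bound}

\begin{proof}[Proof of Remark \ref{better}]
Let $1\le j<s\le n/2$ and $m=s/n$. Put $\bar u=(u_{j-1}+u_j)/2$ and
$w=(u_j-u_{j-1})/2$. Lemma \ref{ratio} gives $w=O(1/n)$, and \eqref{sym} reads
\[
\frac j{n+1}=\frac{2\sinh\bar u}{e^{\beta+w}+2\cosh\bar u}
=\Lambda'(\bar u)\bigl(1+O(1/n)\bigr).
\]
Hence $\frac12(\Lambda'(u_{j-1})+\Lambda'(u_j))=j/n+O(j/n^2)$. Sum over $j$ and
add $\frac12(\Lambda'(u_0)+\Lambda'(u_{s-1}))=m/2+O(1/n)$. This gives
\[
n\int_0^m\bigl(\Lambda'(u_{\lfloor ny\rfloor})-y\bigr)\,dy
=\sum_{j=0}^{s-1}\Lambda'(u_j)-\frac{nm^2}2=O(m^2+1/n).
\]
By \eqref{mvt}, the first error term $m$ in \eqref{local} can thus be replaced
by $m^2+1/n$. Step 1 of the proof of Theorem \ref{main} then holds with
$n^{-2\gamma}$ in place of the summand $n^{-\gamma}$, and Step 2 adds only
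$O(h)=O(n^{\gamma-1})$.
\end{proof}

\end{document}
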